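\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The 3D Zakharov--Kuznetsov equation in a slab and in a box]
{The three-dimensional Zakharov--Kuznetsov equation\\ in a slab and in a box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The initial-boundary value problem for the three-dimensional Zakharov--Kuznetsov equation in a slab or a rectangular box is shown to be globally well-posed in $L^2$, for data of any size. In particular, the weak solutions of Saut and Temam and of Saut, Temam and Wang, whose uniqueness was known in two dimensions, are unique in three. No condition beyond membership in the energy class is needed. These solutions depend Lipschitz continuously on the data and, in the absence of forcing, are strong for all positive times. The proof uses the Fokas formula for the linear problem. Up to a smoothing term, this formula expresses the solution as a damped whole-space flow composed with operators bounded on $L^p$. It follows that the linear problem maps $L^{4/3}$ to $L^4$ at the rate $t^{-1/2}$, as the heat equation does in the plane.
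\end{abstract}

\maketitle

\section{Introduction and Results}

This paper concerns the initial-boundary value problem (ibvp) for the Zakharov--Kuznetsov (ZK) equation in three space dimensions,
\begin{subequations}\label{ZK}
\begin{align}
&\p_tu+\p_x\Delta u+cu_x+uu_x=f,
\qquad (x,y)\in\M=(0,1)\times\Omega,\quad 0<t<T,\\
&u(x,y,0)=u_0(x,y),\\
&u=0\ \text{ on }\p\M,\qquad u_x=0\ \text{ at }x=1.
\end{align}
\end{subequations}
Here $\Delta=\p_x^2+\Delta_y$, $c\in\rr$, and the data are real. The cross-section is $\Omega=\Omega_1\times\Omega_2$, where each $\Omega_j$ is the real line, a circle or a bounded interval. Other widths in $x$ reduce to width one by scaling.

For $\Omega=\rr^2$ this is the problem of Saut and Temam \cite{st}, and for bounded $\Omega$ it is that of Saut, Temam and Wang \cite{stw}. Both papers construct global weak solutions for $L^2$ data in two and three dimensions, and both prove uniqueness in two dimensions only. The obstacle is the one familiar from the Navier--Stokes equations. Energy estimates bound $u$ in $L^\infty_tL^2\cap L^2_tH^1$, and in three dimensions this does not suffice for an energy estimate of the difference of two solutions. Strong solutions were later obtained for short times by Wang \cite{w}, and globally for small data by Larkin \cite{l} and by Larkin and Padilha \cite{lp}. To our knowledge, uniqueness of weak solutions and global regularity for large data have remained open. We prove both.

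We first fix the spaces. Write $\|\cdot\|_p$ for the norm of $L^p(\M)$ and $(\cdot,\cdot)$ for the $L^2$ pairing. For a time interval $I$ let
\begin{equation}
\mathcal E(I)=L^\infty(I;L^2(\M))\cap L^2(I;H^1_0(\M)),
\qquad
X(I)=\mathcal E(I)\cap L^4(I\times\M).
\end{equation}
Let $\mathcal T$ be the linear span of the products $\psi(x)\theta_1(y_1)\theta_2(y_2)$ of the following kind. The factor $\psi\in C^\infty[0,1]$ satisfies $\psi(0)=\psi'(0)=\psi(1)=0$. If $\Omega_j$ is bounded, $\theta_j$ is a periodic or Dirichlet eigenfunction of $d^2/dy_j^2$. If $\Omega_j=\rr$, then $\widehat\theta_j\in C_c^\infty$. A \emph{weak solution} of \eqref{ZK} is a real function $u\in\mathcal E(0,T)$ such that, for every $\varphi\in\mathcal T$ and almost every $t$,
\begin{equation}\label{weak}
(u(t),\varphi)=(u_0,\varphi)+\int_0^t\big[(u,\p_x\Delta\varphi)+(f-cu_x-uu_x,\varphi)\big]\,ds .
\end{equation}
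The condition $u_x=0$ at $x=1$ is encoded in the freedom of $\psi'(1)$. The solutions of \cite{st,stw} are of this kind. No energy inequality is assumed.

\begin{theorem}[Global well-posedness in the energy class]\label{thm-wp}
Let $T>0$, $u_0\in L^2(\M)$ and $f\in L^1(0,T;L^2(\M))$. Then ibvp \eqref{ZK} has exactly one weak solution $u$. It belongs to $C([0,T];L^2(\M))\cap X(0,T)$ and satisfies
\begin{equation}\label{energy-eq}
\|u(t)\|_2^2+\int_0^t\|u_x|_{x=0}\|_{L^2(\Omega)}^2\,ds=\|u_0\|_2^2+2\int_0^t(f,u)\,ds .
\end{equation}
If $\|u_0\|_2+\|f\|_{L^1L^2}\le M$, then $\|u\|_{X(0,T)}\le C(M,T)$. If $\tilde u$ is the solution for other data $\tilde u_0,\tilde f$ obeying the same bound, then
\begin{equation}\label{lip}
\|u-\tilde u\|_{X(0,T)}\le C(M,T)\big(\|u_0-\tilde u_0\|_2+\|f-\tilde f\|_{L^1L^2}\big).
\end{equation}
\end{theorem}

Constants may depend on $c$ and $\Omega$ throughout. Strong solutions take values in
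\[
D=\{u\in H^2(\M)\cap H^1_0(\M):\ \p_x\Delta u\in L^2(\M),\ u_x|_{x=1}=0\}.
\]

\begin{theorem}[Global regularity]\label{thm-reg}
Let $f=0$ and $u_0\in L^2(\M)$. For all $0<s<T$ the solution satisfies $u\in L^\infty(s,T;D)$ and $\p_t^ju\in X(s,T)$ for every $j$. If $\Omega$ has no boundary, then $u\in C^\infty(\overline\M\times(0,\infty))$. If $u_0\in D$, then $u\in L^\infty(0,T;D)$ and $\p_tu\in X(0,T)$.
\end{theorem}

Our approach follows the work of Himonas and Yan \cite{hy} on higher dispersion KdV equations on the half-line. They split the linear problem into an initial value problem (ivp) and a pure ibvp, which has zero initial datum, and they solve the latter by the Fokas method. The exponentials in the resulting formula are smooth profiles that live within distance $1/|\xi|$ of the boundary. This lets them estimate the pure ibvp in the norms of the whole-line theory. We use the same idea, with an $L^p$ decay estimate in place of a Bourgain norm.

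The linear problem we work with is
\begin{equation}\label{LZK}
\p_tu=Au+g,\qquad u(0)=u_0,\qquad A=-\p_x\Delta+\Lambda\p_x\ \text{ with domain } D.
\end{equation}
Here $\Lambda\ge16$ is a large absolute constant, fixed in Section \ref{sec-fokas}. The added drift removes the low frequency singularities from the solution formula, and it will be returned to the forcing. The operator $A$ generates a contraction semigroup $S(t)$ on $L^2(\M)$; see Section \ref{sec-forced}.

In the linear theory we replace an interval factor of $\Omega$ by the circle of twice its length, and work with odd functions. We can then take the Fourier transform in $y$, with dual variable $\eta$. Each mode $u(x,\eta,t)$ evolves under
\[
A_\lambda=-\p_x^3+\lambda\p_x,\qquad u(0)=u(1)=u'(1)=0,\qquad \lambda=|\eta|^2+\Lambda .
\]
The dispersion relation is $\omega(k)=i(k^3+\lambda k)$. Besides $\nu=k$, the equation $\omega(\nu)=\omega(k)$ has the roots
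\begin{equation}\label{roots}
\nu_\pm=-\frac k2\pm i\sqrt{\tfrac34k^2+\lambda},
\qquad\text{and we set}\qquad
m=\frac{k-\nu_+}{\nu_+-\nu_-},\quad \mu=\big((\re k)^2+\lambda\big)^{1/2}.
\end{equation}
For $u_0\in C_c^\infty(\M)$ and fixed $\eta$, define
\begin{equation}\label{F}
F_0=\int_0^1e^{-ikx}u_0\,dx,\qquad
F_-=\int_0^1e^{-i\nu_-x}u_0\,dx,\qquad
F_+=\int_0^1e^{i\nu_+(1-x)}u_0\,dx .
\end{equation}
The Fokas formula, derived in Section \ref{sec-fokas}, states that $S(t)u_0=U+v$ for $t>0$, where
\begin{align}
U&=\frac1{2\pi}\int_{\rr+i}e^{ikx+\omega(k)t}F_0\,dk,\label{U}\\
v&=\frac1{2\pi}\int_{\rr+i}e^{\omega(k)t}
\Big[a_0e^{ik(x-1)}+a_-e^{i\nu_-(x-1)}+a_+e^{i\nu_+x}\Big]dk.\label{v}
\end{align}
The function $U$ solves the ivp and $v$ solves the pure ibvp. The coefficients are
\begin{equation}\label{coef}
a_0=-F_++r_0,\qquad a_-=-mF_++r_-,\qquad a_+=-F_0-mF_-+e^{-ik}F_++r_+,
\end{equation}
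with
\begin{equation}\label{rem}
|r_0|+|r_-|+|r_+|\le Ce^{-\mu/2}\|u_0(\cdot,\eta)\|_{L^1(0,1)} .
\end{equation}
This formula gives the central estimate of the paper.

\begin{theorem}[Dispersive estimate for the linear ibvp]\label{thm-disp}
For $0<t\le1$,
\begin{equation}\label{disp}
\|S(t)u_0\|_4\le Ct^{-1/2}\|u_0\|_{4/3}.
\end{equation}
\end{theorem}

The three-dimensional heat flow, whose energy class is also $\mathcal E$, has only the rate $t^{-3/4}$. The rate in \eqref{disp} is that of the heat flow in the plane. In this sense dispersion removes one dimension from the problem. For the forced problem we write $\G g(t)=\int_0^tS(t-s)g(s)\,ds$.

\begin{theorem}[Forced linear estimates]\label{thm-forced}
Let $I=(0,T)$ with $T\le1$. For $(q,r)=(\frac43,4)$ and $(q,r)=(\frac87,\frac83)$,
\begin{equation}\label{hls}
\|\G g\|_{L^r(I;L^4)}\le C\|g\|_{L^q(I;L^{4/3})}.
\end{equation}
If $u_0\in L^2$, $g_1\in L^1(I;L^2)$ and $g_2\in L^{4/3}(I\times\M)$, then $u=S(t)u_0+\G(g_1+g_2)$ belongs to $C(\overline I;L^2)$, and
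\begin{equation}\label{forced}
\|u\|_{X(I)}+\|u_x|_{x=0}\|_{L^2(I\times\Omega)}
\le C\big(\|u_0\|_2+\|g_1\|_{L^1L^2}+\|g_2\|_{L^{4/3}}\big).
\end{equation}
The trace is defined by continuity from smooth data.
\end{theorem}

The second pair of exponents in \eqref{hls} is what gives uniqueness in the whole energy class, because $\mathcal E(I)\subset L^{8/3}(I;L^4)$. The use of such non-admissible pairs to prove uniqueness goes back to Kato's work on the Schr\"odinger equation \cite{k95}. Our argument needs a product cross-section, and it does not cover, for example, a disc.

The ZK equation was introduced in \cite{zk} as a model for ion-acoustic waves in a magnetized plasma. Its Cauchy problem in $\rr^3$ was studied by Linares and Saut \cite{ls}, Ribaud and Vento \cite{rv}, and Molinet and Pilod \cite{mp}. Herr and Kinoshita \cite{hk} proved local well-posedness in $H^s(\rr^3)$ for $s>-\frac12$ and global well-posedness in $L^2(\rr^3)$. Whole-space decay estimates of the type used in Lemma \ref{lem-ivp} appear in \cite{ls,sch}. For boundary value problems in planar domains we refer to Faminskii \cite{fam} and to the recent work of Avelino and Doronin \cite{ad}.

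The Fokas method was introduced in \cite{f97}; see also the book \cite{f08}. It was applied to KdV on an interval in \cite{hmy}. Other approaches to the ibvp for KdV are due to Bona, Sun and Zhang \cite{bsz}, and to Colliander and Kenig \cite{ck} and Holmer \cite{h}. Our choice of the contour $\rr+i$ reflects Kato's observation \cite{k83} that an exponential weight makes the Airy flow parabolic.

The paper is organized as follows. Section \ref{sec-pure} estimates the pure ibvp and proves Theorem \ref{thm-disp}. Section \ref{sec-forced} treats the forced linear problem. Theorems \ref{thm-wp} and \ref{thm-reg} are proved in Sections \ref{sec-wp} and \ref{sec-reg}. Section \ref{sec-fokas} derives the solution formula.

\section{The pure ibvp}\label{sec-pure}

In this section $\Omega$ has no boundary. The general case follows by odd reflection, which changes $L^p$ norms by constant factors. We write $\zeta=(\xi,\eta)$.

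\begin{theorem}[Estimate for the pure ibvp]\label{thm-pure}
For $u_0\in C_c^\infty(\M)$ and $0<t\le1$, the function \eqref{v} satisfies $\|v(t)\|_4\le Ct^{-1/2}\|u_0\|_{4/3}$.
\end{theorem}

We begin with the size of the roots. Let $k=\xi+ib$ with $|b|\le1$, and recall that $\mu\ge4$. Then $\re(\frac34k^2+\lambda)\ge\mu^2/2$, so the principal square root in \eqref{roots} has real part at least $\mu/\sqrt2$. Hence
\begin{equation}\label{size}
\pm\im\nu_\pm\ge\frac\mu2,\qquad |k-\nu_\pm|\ge\frac\mu4,\qquad |\nu_+-\nu_-|\ge\mu,\qquad |\nu_\pm|\le C\mu .
\end{equation}
For the rest of the section $k=\xi+i$. Let $E(t)$ be the Fourier multiplier on $\rr\times\Omega$ with symbol $e^{t\omega(\xi+i)}$. We extend $u_0$ by zero in $x$. Then \eqref{U} reads
\begin{equation}\label{UE}
U(t)=e^{-x}E(t)(e^xu_0).
\end{equation}

\begin{lemma}[Estimate for the ivp]\label{lem-ivp}
For $0<t\le1$, the operator $E(t)$ maps $L^{4/3}(\rr\times\Omega)$ to $L^4(\rr\times\Omega)$ with norm at most $Ct^{-1/2}$.
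\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem-ivp}.}
Let $\Phi(\zeta)=\xi|\zeta|^2$. At each $\zeta\ne0$ the Hessian of $\Phi$ has a nonsingular principal $2\times2$ block. Indeed, the $\eta$-block is $2\xi$ times the identity, and for $\xi=0$ the $(\xi,\eta_j)$-block has determinant $-4\eta_j^2$. Let $\chi\in C_c^\infty(\rr^3\setminus\{0\})$. A partition of unity, stationary phase in two variables, and scaling give
\[
\sup_{z\in\rr^3}\Big|\int_{\rr^3}e^{iz\cdot\zeta+it\Phi(\zeta)}\chi(\zeta/N)\,d\zeta\Big|\le CN^3(N^3t)^{-1}=Ct^{-1},\qquad N>0.
\]
By interpolation with Plancherel's theorem, each Littlewood--Paley piece of the multiplier $e^{it\Phi}$ maps $L^{4/3}$ to $L^4$ with norm at most $Ct^{-1/2}$. The embeddings $L^{4/3}\subset\dot B^0_{4/3,2}$ and $\dot B^0_{4,2}\subset L^4$ then show that the full multiplier does too.

\smallskip
\noindent{\bf Case $\Omega=\rr^2$.}
Let $\beta\in\rr^2$ with $|\beta|\le1$, and put $b=(1,\beta)$. The operator $e^{\beta\cdot y}E(t)e^{-\beta\cdot y}$ has symbol $e^{t\omega_\beta}$, where
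\[
\omega_\beta=i\Phi(\zeta+ib)+i\Lambda(\xi+i)
=i\Phi(\zeta)-b\cdot\nabla\Phi(\zeta)+i\big(\Lambda\xi-\zeta\cdot\nabla\Phi(b)\big)+\Phi(b)-\Lambda .
\]
Here $\Phi(b)-\Lambda<0$ and
\[
b\cdot\nabla\Phi(\zeta)=3\xi^2+|\eta|^2+2\xi\,\beta\cdot\eta\ge\tfrac12|\zeta|^2 .
\]
So this operator is the multiplier $e^{it\Phi}$ followed by convolution with a translated Gaussian of mass at most one. Therefore
\begin{equation}\label{weighted}
\|e^{\beta\cdot y}E(t)g\|_{L^4(\rr^3)}\le Ct^{-1/2}\|e^{\beta\cdot y}g\|_{L^{4/3}(\rr^3)},\qquad|\beta|\le1 .
\end{equation}
The choice $\beta=0$ proves the lemma in this case.

\smallskip
\noindent{\bf Case $\Omega=\rr^2/\Gamma$.}
Here $\Gamma$ is a lattice of rank one or two. Let $\Omega_0$ be the standard fundamental domain, and regard $g$ as a function on $\rr^3$ supported in $\rr\times\Omega_0$. By Poisson summation, the periodic operator applied to $g$ is the sum over $n\in\Gamma$ of the translates of the whole-space function $E(t)g$. For $n\ne0$ take $\beta=n/|n|$ in \eqref{weighted}. Since $\beta\cdot y$ is bounded on $\Omega_0$,
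\[
\|E(t)g\|_{L^4(\rr\times(\Omega_0+n))}\le Ce^{-|n|}t^{-1/2}\|g\|_{L^{4/3}} .
\]
Summing over $n$ completes the proof. \hfill$\Box$

\medskip
We turn to the boundary profiles
\[
\sigma_+(x,\zeta)=e^{i\nu_+x},\qquad \sigma_-(x,\zeta)=m\,e^{-i\nu_-x},\qquad 0<x<1 .
\]
For $g$ on $\rr\times\Omega$ and $h$ on $\M$, define
\[
(\cP_\pm g)(x,\eta)=\frac1{2\pi}\int_\rr\sigma_\pm(x,\xi,\eta)\,\widehat g(\xi,\eta)\,d\xi,
\qquad
\widehat{\cQ_\pm h}(\xi,\eta)=\int_0^1\sigma_\pm(x,\xi,\eta)\,h(x,\eta)\,dx .
\]

\begin{lemma}[Boundary profiles]\label{lem-layer}
For $1<p<\infty$, the operators $\cP_\pm:L^p(\rr\times\Omega)\to L^p(\M)$ and $\cQ_\pm:L^p(\M)\to L^p(\rr\times\Omega)$ are bounded.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem-layer}.}
As functions of $\zeta\in\rr^3$, the roots $\nu_\pm$ are symbols of order one, $m$ is a symbol of order zero, and $\mu\simeq1+|\zeta|$. By \eqref{size},
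\[
|\p_\zeta^\gamma\sigma_\pm(x,\zeta)|\le C_\gamma\,\mu^{-|\gamma|}e^{-x\mu/4}.
\]
Let $K_\pm(x;\cdot)$ be the inverse Fourier transform of $\sigma_\pm(x,\cdot)$ on $\rr^3$. Direct integration gives $|K_\pm(x;z)|\le Cx^{-3}$. Since $\sigma_\pm$ has order zero uniformly in $x$, we also have $|K_\pm(x;z)|\le C|z|^{-3}$; see \cite[Ch.~VI, \S4]{stein}. Consequently
\[
\int_{\rr^2}|K_\pm(x;x',y)|\,dy\le\frac C{x+|x'|}.
\]
Periodization in $y$ does not increase this integral.

Now $\cP_\pm g(x,\cdot)$ is the integral over $x'\in\rr$ of the $y$-convolution of $K_\pm(x;-x',\cdot)$ with $g(x',\cdot)$. Likewise $\cQ_\pm h(x',\cdot)$ is the integral over $x\in(0,1)$ of the $y$-convolution of $K_\pm(x;x',\cdot)$ with $h(x,\cdot)$. By Young's inequality in $y$, it suffices that the kernel $1/(x+x')$ define a bounded operator on $L^p(0,\infty)$. This is Hilbert's inequality. \hfill$\Box$

\medno{}%
\medskip
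\noindent{\bf Proof of Theorem \ref{thm-pure}.}
Let $Jh(x)=h(1-x)$, and let $\Theta g(x)=e\cdot g(x-1)$ be the multiplier with symbol $e^{-ik}$. By \eqref{F}, the functions $F_0$, $mF_-$ and $F_+$ are the Fourier transforms of $e^xu_0$, $\cQ_-u_0$ and $\cQ_+Ju_0$. Inserting \eqref{coef} in \eqref{v}, we find on $\M$
\begin{align*}
v(t)={}&-e^{-x}E(t)\Theta\cQ_+Ju_0-J\cP_-E(t)\cQ_+Ju_0\\
&-\cP_+E(t)\big[e^xu_0+\cQ_-u_0-\Theta\cQ_+Ju_0\big]+R(t),
\end{align*}
where $R$ collects the contributions of $r_0$ and $r_\pm$. In every term except $R$, the operator $E(t)$ is preceded by an operator bounded on $L^{4/3}$ and followed by one bounded on $L^4$. Lemmas \ref{lem-ivp} and \ref{lem-layer} bound these terms by $Ct^{-1/2}\|u_0\|_{4/3}$.

On the contour we have $\re\omega=1-3\xi^2-\lambda<0$, and the three exponentials inside the bracket in \eqref{v} are bounded. So \eqref{rem} gives
\[
|R(x,\eta,t)|\le Ce^{-|\eta|/4}\int_0^1|u_0(x',\eta)|\,dx'.
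\]
The inequalities of Hausdorff--Young, H\"older and Minkowski now yield
\[
\|R(x,\cdot,t)\|_{L^4(\Omega)}\le C\|R(x,\cdot,t)\|_{L^{4/3}_\eta}
\le C\int_0^1\|u_0(x',\cdot)\|_{L^4_\eta}\,dx'\le C\|u_0\|_{4/3}.
\]
This proves the theorem. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm-disp}.}
Lemma \ref{lem-ivp} and \eqref{UE} bound $U$, and Theorem \ref{thm-pure} bounds $v$. This proves \eqref{disp} on $C_c^\infty(\M)$. The estimate extends to $L^{4/3}$ by density, consistently with the action of $S(t)$ on $L^2$. \hfill$\Box$

\section{Proof of the forced linear ibvp estimates}\label{sec-forced}

\noindent{\bf The generator.}
The facts in this paragraph are elementary (compare \cite{ros,st}) and do not use the solution formula. The operator $A_\lambda$ is defined on the functions in $H^3(0,1)$ that satisfy the three boundary conditions, and its adjoint is $JA_\lambda J$. For $\rho=1$ or $\rho=1+x$, integration by parts gives, in $L^2(0,1)$,
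\begin{equation}\label{ibp}
-2\re(A_\lambda u,\rho u)=|u'(0)|^2+\rho'\big(3\|u'\|^2+\lambda\|u\|^2\big).
\end{equation}
Thus $A_\lambda$ and its adjoint are dissipative, and $A_\lambda$ generates a contraction semigroup. Acting mode by mode, these semigroups define $S(t)$, and $S(t)^*=JS(t)J$.

With $\rho=1+x$, identity \eqref{ibp} gives $\lambda\|u\|+\lambda^{1/2}\|u'\|\le C\|A_\lambda u\|$. It follows that
\[
\|u''\|^2\le C(\|u'''\|+\|u'\|)\|u'\|\le C(\|A_\lambda u\|+\lambda\|u'\|)\|u'\|\le C\|A_\lambda u\|^2 .
\]
Hence the generator $A$ has domain $D$, both $A$ and $A^*$ are invertible, and
\begin{equation}\label{elliptic}
\|u\|_{H^2}\le C\|Au\|_2,\qquad \|u\|_{H^1}\le C\|Au\|_{H^{-1}},\qquad u\in D.
\end{equation}
The second bound is \eqref{ibp} summed over the modes. By reflection, the domain of $A^*$ embeds in $H^2\cap H^1_0\subset L^4$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-forced}.}
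By \eqref{disp},
\[
\|\G g(t)\|_4\le C\int_0^t(t-s)^{-1/2}\|g(s)\|_{4/3}\,ds .
\]
Both pairs satisfy $1<q<r<\infty$ and $\frac1q-\frac1r=\frac12$. So \eqref{hls} follows from the Hardy--Littlewood--Sobolev inequality.

For \eqref{forced}, take first $u_0$, $g_1$, $g_2$ smooth and compactly supported, and put $g=g_1+g_2$. Then $u\in C^1(\overline I;L^2)\cap C(\overline I;D)$, and \eqref{ibp} gives
\begin{multline}\label{energy}
\|\sqrt\rho\,u(t)\|_2^2+\int_0^t\Big[\|u_x|_{x=0}\|^2_{L^2(\Omega)}
+\rho'\big(3\|u_x\|_2^2+\|\nabla_yu\|_2^2+\Lambda\|u\|_2^2\big)\Big]ds\\
=\|\sqrt\rho\,u_0\|_2^2+2\re\int_0^t(g,\rho u)\,ds .
\end{multline}
By linearity we may treat the two kinds of data separately.

\smallskip
\noindent{\bf Case $u_0=g_1=0$.}
By \eqref{hls}, the right side of \eqref{energy} is at most $C\|g_2\|_{L^{4/3}}^2$. This proves \eqref{forced}. In particular,
\begin{equation}\label{dual}
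\Big\|\int_0^TS(T-s)g_2(s)\,ds\Big\|_2\le C\|g_2\|_{L^{4/3}} .
\end{equation}

\noindent{\bf Case $g_2=0$.}
Identity \eqref{energy} bounds the trace and the norm in $\mathcal E(I)$. The dual of \eqref{dual} is $\|S(t)^*u_0\|_{L^4(I\times\M)}\le C\|u_0\|_2$. Since $S(t)^*=JS(t)J$, the same bound holds for $S(t)u_0$. Minkowski's inequality then bounds $\G g_1$ in $L^4(I\times\M)$.

\smallskip
General data are handled by density. The limit also shows that \eqref{energy} holds for all data in the theorem. \hfill$\Box$

\medskip
We call $u\in L^\infty(I;L^2)$ a weak solution of \eqref{LZK} if
\begin{equation}\label{weak-lin}
(u(t),\varphi)=(u_0,\varphi)+\int_0^t\big[(u,A^*\varphi)+(g,\varphi)\big]ds
\end{equation}
for every $\varphi\in\mathcal T$ and almost every $t$. By density, the functions in Theorem \ref{thm-forced} are weak solutions. We need the converse for rougher forcing.

\begin{lemma}[Duhamel's formula for weak solutions]\label{lem-duhamel}
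Let $u$ be a weak solution of \eqref{LZK} with $g\in L^1(I;L^2)+L^{8/7}(I;L^{4/3})$. Then $u$ has a representative that is weakly continuous in $L^2$. For each $t_0$ and almost every $t\in I\cap(t_0,t_0+1)$,
\[
u(t)=S(t-t_0)u(t_0)+\int_{t_0}^tS(t-s)g(s)\,ds .
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem-duhamel}.}
The right side of \eqref{weak-lin} is continuous in $t$, which gives weak continuity. The space $\mathcal T$ is a core for $A^*$. Indeed, truncations in $\eta$ converge in the graph norm, and for bounded $\eta$ this norm is equivalent to that of $L^2_yH^3_x$. As the graph norm controls $L^4$, identity \eqref{weak-lin} extends to the domain of $A^*$.

We may therefore use test functions that are $C^1$ in time with values in this domain. Take $S(t-s)^*\varphi_0$ with $\varphi_0\in C_c^\infty(\M)$. The result is
\[
(u(t),\varphi_0)=(u(t_0),S(t-t_0)^*\varphi_0)+\int_{t_0}^t(g(s),S(t-s)^*\varphi_0)\,ds .
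\]
By \eqref{disp}, for almost every $t$ the Duhamel integral converges absolutely in $L^2+L^4$. The lemma follows. \hfill$\Box$

\section{Well-posedness in the energy class -- Proof of Theorem \ref{thm-wp}}\label{sec-wp}

Put $c'=c+\Lambda$. Then \eqref{weak} says that $u$ is a weak solution of \eqref{LZK} with
\begin{equation}\label{g}
g=f-c'u_x-uu_x .
\end{equation}
The inequality $\|u\|_4\le C\|u\|_2^{1/4}\|u\|_{H^1}^{3/4}$ shows that $u\in L^{8/3}(0,T;L^4)$. Hence $uu_x\in L^{8/7}(0,T;L^{4/3})$, and Lemma \ref{lem-duhamel} applies.

\begin{lemma}[Gain of integrability]\label{lem-L4}
There is $\varepsilon_0>0$ with the following property. Let $u$ be a weak solution of \eqref{ZK}, and let $I=(t_0,t_1)$ have length at most one. If $\|u_x\|_{L^2(I\times\M)}\le\varepsilon_0$, then $u\in L^4(I\times\M)$ and
\[
\|u\|_{L^4(I\times\M)}\le C\big(1+\|u(t_0)\|_2+\|f\|_{L^1(I;L^2)}\big).
\]
\end{lemma}

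\noindent{\bf Proof of Lemma \ref{lem-L4}.}
Let $\G$ start at $t_0$. We regard $u_x$ as a given potential and write Duhamel's formula as
\[
u=h+\mathcal Ku,\qquad h=S(t-t_0)u(t_0)+\G(f-c'u_x),\qquad \mathcal Kw=-\G(u_xw).
\]
By \eqref{forced}, $h$ lies in $L^4(I\times\M)$ and obeys the asserted bound. By \eqref{hls} and H\"older's inequality,
\[
\|\mathcal Kw\|_{L^r(I;L^4)}\le C\|u_x\|_{L^2(I\times\M)}\|w\|_{L^r(I;L^4)}\le\tfrac12\|w\|_{L^r(I;L^4)}
\]
for both $r=4$ and $r=\frac83$, provided $\varepsilon_0$ is small.

Thus $w=h+\mathcal Kw$ has a solution in $L^4(I;L^4)$ of norm at most $2\|h\|_{L^4}$. The same equation has only one solution in the larger space $L^{8/3}(I;L^4)$. Since $u$ is a solution in that space, $u=w$. \hfill$\Box$

\medskip
\noindent{\bf A priori bounds.}
Finitely many intervals as in Lemma \ref{lem-L4} cover $(0,T)$. So every weak solution lies in $X(0,T)$, and $uu_x\in L^{4/3}((0,T)\times\M)$. Theorem \ref{thm-forced} then shows that $u\in C([0,T];L^2)$ and that \eqref{energy} holds with $g$ given by \eqref{g}.

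For real $u\in H^1_0$ we have $(u_x,u)=(uu_x,u)=0$. So the choice $\rho=1$ gives \eqref{energy-eq}, and hence $\|u(t)\|_2\le2M$. The choice $\rho=1+x$ gives
\[
\int_0^T\|\nabla u\|_2^2\,dt\le2\|u_0\|_2^2+\int_0^T\Big[|c|\,\|u\|_2^2+\tfrac23\|u\|_3^3+4\|f\|_2\|u\|_2\Big]dt .
\]
Since
\[
\|u\|_3^3\le C\|u\|_2^{3/2}\|\nabla u\|_2^{3/2}\le\|\nabla u\|_2^2+C\|u\|_2^6,
\]
we obtain $\|u\|_{\mathcal E(0,T)}\le C(M,T)$. The number of intervals needed in Lemma \ref{lem-L4} is therefore bounded in terms of $M$ and $T$, and
\begin{equation}\label{apriori}
\|u\|_{X(0,T)}\le C(M,T).
\end{equation}
All such constants may be taken nondecreasing in $T$.

\medskip
\noindent{\bf Uniqueness and Lipschitz dependence.}
These follow from an estimate for the linearized equation.

\begin{lemma}[Linearized estimate]\label{lem-lin}
Let $I=(t_0,t_1)$ have length at most $T$, and suppose that $\|V_1\|_{L^4(I\times\M)}+\|V_2\|_{L^2(I\times\M)}\le M$. If $w\in X(I)$ is a weak solution of
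\begin{equation}\label{linearized}
\p_tw=Aw-c'w_x-V_1w_x-V_2w+g_1+g_2,
\end{equation}
then
\[
\|w\|_{X(I)}\le C(M,T)\big(\|w(t_0)\|_2+\|g_1\|_{L^1L^2}+\|g_2\|_{L^{4/3}}\big).
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem-lin}.}
On a subinterval $I'$ of length at most one,
\[
\|c'w_x\|_{L^1L^2}+\|V_1w_x+V_2w\|_{L^{4/3}}
\le\big(|c'|\,|I'|^{1/2}+\|V_1\|_{L^4}+\|V_2\|_{L^2}\big)\|w\|_{X(I')},
\]
with all norms taken over $I'$. Divide $I$ into at most $C(M,T)$ subintervals on which the factor in parentheses is small. On each of them, Lemma \ref{lem-duhamel} and \eqref{forced} apply, and these terms can be absorbed on the left. Iterating over the subintervals proves the lemma. \hfill$\Box$

\medskip
The difference $w=u-\tilde u$ of two weak solutions solves \eqref{linearized} with $V_1=u$, $V_2=\tilde u_x$, $g_1=f-\tilde f$ and $g_2=0$. By \eqref{apriori}, Lemma \ref{lem-lin} gives \eqref{lip}, and in particular uniqueness.

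\medskip
\noindent{\bf Existence.}
For the geometries of \cite{st,stw} existence is known, but a short proof covers all cases. Let $I=(0,T_0)$, let $Y$ be the space of real functions in $L^4(I\times\M)\cap L^2(I;H^1_0)$, and consider the iteration map
\[
\Psi u=S(t)u_0+\G(f-c'u_x-uu_x).
\]
By \eqref{forced},
\[
\|\Psi u-\Psi\tilde u\|_Y\le C\big(T_0^{1/2}+\|u\|_Y+\|\tilde u\|_Y\big)\|u-\tilde u\|_Y .
\]
Moreover $\|\Psi0\|_Y\to0$ as $T_0\to0$, by dominated convergence. So for small $T_0$ the map $\Psi$ is a contraction of a small ball of $Y$. By Theorem \ref{thm-forced}, its fixed point is a weak solution.

Let $T^*\le T$ be the supremum of the existence times. The bound \eqref{apriori} is uniform below $T^*$, so $u\in X(0,T^*)$. Thus $u$ is a weak solution on $(0,T^*)$ and is continuous in $L^2$ up to $T^*$. If $T^*<T$ we could restart from $u(T^*)$, which is impossible. Theorem \ref{thm-wp} is proved. \hfill$\Box$

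\section{Regularity -- Proof of Theorem \ref{thm-reg}}\label{sec-reg}

Now $f=0$, and $u$ is defined for all $t\ge0$. We shall use the inequality
\begin{equation}\label{interp}
\|w\|_2\le C\|w\|_{H^1}^{2/3}\|w\|_{H^{-2}}^{1/3},\qquad w\in H^1_0(\M).
\end{equation}
To see it, cut $w$ off at distance $\varepsilon<1$ from the boundary, using Hardy's inequality, and mollify. This gives $\varphi\in H^2_0$ with $\|w-\varphi\|_2\le C\varepsilon\|w\|_{H^1}$ and $\|\varphi\|_{H^2}\le C\varepsilon^{-1}\|w\|_{H^1}$. Then write $\|w\|_2^2=(w,w-\varphi)+(w,\varphi)$, and take $\varepsilon$ to be a small multiple of $\|w\|_2/\|w\|_{H^1}$.

\medskip
\noindent{\bf Tangential derivatives.}
Let $Z$ denote $\p_t$ or, if $\Omega$ has no boundary, any of $\p_t,\p_{y_1},\p_{y_2}$. We claim that
\begin{equation}\label{tangential}
Z^\gamma u\in X(s,T)\qquad\text{for all $\gamma$ and all }0<s<T<\infty .
\end{equation}
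For $\gamma=0$ this is Theorem \ref{thm-wp}. Assume it for $|\gamma|\le n$. Fix $\gamma$ with $|\gamma|=n$, and fix $0<s_0<T$. Let $w$ be a forward difference quotient of $Z^\gamma u$, with step $0<h\le1$, in one of the tangential directions. The constants below do not depend on $h$.

By the Leibniz rule, $w\in X(s_0,T)$ is a weak solution of \eqref{linearized} with $g_1=0$, $V_2=u_x$ and $V_1=u$. (If $n=0$, then $V_1$ is a translate of $u$ and $g_2=0$.) The term $g_2$ is a sum of products $w_1\,\p_xw_2$. Up to translation, each $w_i$ is a tangential derivative of $u$ of order at most $n$, or a difference quotient of one of order at most $n-1$. These factors are bounded in $X(s_0,T)$, so $\|g_2\|_{L^{4/3}}\le C$.

We also have $\|w\|_{L^2(s_0,T;H^{-2})}\le C$. In a $y$ direction this is immediate from the induction hypothesis. In the $t$ direction it follows from
\[
\p_tZ^\gamma u=-\p_x\big(\Delta Z^\gamma u+cZ^\gamma u+\tfrac12Z^\gamma(u^2)\big)\in L^2(s_0,T+1;H^{-2}).
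\]

Put $N(s)=\|w\|_{X(s,T)}$. For $s_0<s<T$ let $s_1=(s_0+s)/2$. By \eqref{interp} and H\"older's inequality, there is $t_0\in(s_1,s)$ with
\[
\|w(t_0)\|_2\le(s-s_1)^{-1/2}\|w\|_{L^2((s_1,s)\times\M)}\le C(s-s_0)^{-1/2}N(s_1)^{2/3}.
\]
Lemma \ref{lem-lin} on $(t_0,T)$ now gives
\[
N(s)\le C+C(s-s_0)^{-1/2}N(s_1)^{2/3}.
\]
Hence the finite number $B=\sup_{s_0<s<T}(s-s_0)^{3/2}N(s)$ satisfies $B\le C+CB^{2/3}$. So $B$ is bounded independently of $h$. Letting $h\to0$ proves \eqref{tangential} for order $n+1$.

\medskip
\noindent{\bf Strong solutions.}
Suppose that $\p_tu\in X(s,T)$. Then $u\in C([s,T];H^1_0)$. By \eqref{elliptic}, $A^{-1}$ extends to a bounded map from $H^{-1}$ to $H^1_0$. Since $A^*$ is onto, the weak formulation gives, for almost every $t$,
\begin{equation}\label{Ainv}
u=A^{-1}(\p_tu+c'u_x+uu_x).
\end{equation}
By \eqref{elliptic} and Sobolev embedding, $\p_xA^{-1}$ maps $L^{6/5}$ to $L^2$, and maps $L^2$ to $L^2\cap L^6$. By interpolation it maps $L^{3/2}$ to $L^3$.

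As $u$ is bounded in $H^1$, the product $uu_x$ is bounded in $L^{3/2}$. So \eqref{Ainv} shows that $u_x$ is bounded in $L^3$. Then $uu_x$ is bounded in $L^2$, and \eqref{Ainv} gives $u\in L^\infty(s,T;D)$.

\medskip
\noindent{\bf Smoothness.}
Let $\Omega$ have no boundary, and put $\mathcal H^n=H^n((s,T)\times\Omega)$, which is an algebra for $n\ge2$. By \eqref{tangential}, $u\in H^1(0,1;\mathcal H^n)$ for every $n$. Suppose that $u\in H^j(0,1;\mathcal H^n)$ for some $j\ge1$ and every $n$. Then the equation
\[
\p_x^3u=-\p_tu-\Delta_yu_x-cu_x-uu_x
\]
gives the same statement for $j+2$. Hence $u$ is smooth up to the boundary.

\medskip
\noindent{\bf Data in $D$.}
If $u_0\in D$, the time-independent function $u_0$ solves \eqref{ZK} with forcing
\[
f_0=\p_x\Delta u_0+c\p_xu_0+u_0\p_xu_0\in L^2(\M).
\]
Estimate \eqref{lip} on $(0,h)$ gives $\|u(h)-u_0\|_2\le Ch$ for $h\le1$. A second application of \eqref{lip} gives $\|u(\cdot+h)-u\|_{X(0,T)}\le Ch$. So $\p_tu\in X(0,T)$, and the argument for strong solutions applies with $s=0$. Theorem \ref{thm-reg} is proved. \hfill$\Box$

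\section{Derivation of the Fokas Solution Formula}\label{sec-fokas}

We prove \eqref{U}--\eqref{rem} in three steps. The three exponentials in \eqref{v} correspond to the contours of the Fokas method, parametrized by $k$, $\nu_-(k)$ and $\nu_+(k)$. We reach them through the time transform, which keeps the justification short. Fix $\eta$ and let $u_0\in C_c^\infty(0,1)$.

\medskip
\noindent{\bf Step 1: The ivp and its boundary values.}
The solution of the ivp on the line is
\[
U=\frac1{2\pi}\int_\rr e^{i\nu x+\omega(\nu)t}\widehat u_0(\nu)\,d\nu .
\]
Moving the contour to $\rr+i$ gives \eqref{U}. For $\re z=1$, the time transform $\widetilde U=\int_0^\infty e^{-zt}U\,dt$ equals
\begin{equation}\label{Utilde}
\widetilde U(x,z)=\frac1{2\pi}\int_\rr\frac{e^{i\nu x}\,\widehat u_0(\nu)}{z-\omega(\nu)}\,d\nu .
\end{equation}
For $|b|\le1$, the function
\[
\re\omega(\xi+ib)=b^3-b(3\xi^2+\lambda)
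\]
is strictly decreasing in $b$. It vanishes at $b=0$ and exceeds $1$ at $b=-1$. Hence the line $\re z=1$ is the image under $\omega$ of a graph $\mathcal C$ over the real axis, lying in the strip $-1<\im k<0$.

Let $z=\omega(k)$ with $k\in\mathcal C$. By \eqref{size}, the integrand in \eqref{Utilde} has poles $k$ and $\nu_-$ in the lower half-plane, and $\nu_+$ in the upper half-plane. The factorization $\omega(\nu)-\omega(k)=i(\nu-k)(\nu-\nu_+)(\nu-\nu_-)$ gives
\[
\frac{\omega'(k)}{\omega'(\nu_-)}=m,\qquad \frac{\omega'(k)}{\omega'(\nu_+)}=-(1+m).
\]
We close the contour downward when $x$ lies to the left of the support of $u_0$, and upward when it lies to the right. This yields
\begin{equation}\label{traces}
\frac{\omega'(k)}i\,\widetilde U=
\begin{cases}
e^{ikx}F_0+m\,e^{i\nu_-x}F_-, & x\text{ near }0,\\[2pt]
(1+m)\,e^{i\nu_+(x-1)}F_+, & x\text{ near }1.
\end{cases}
\end{equation}

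\medskip
\noindent{\bf Step 2: Solving the pure ibvp.}
The function $v=S(t)u_0-U$ is bounded and continuous in $t$, with values in $L^2(0,1)$. Its time transform is $\widetilde v=(z-A_\lambda)^{-1}u_0-\widetilde U$, which solves $\widetilde v'''-\lambda\widetilde v'+z\widetilde v=0$. Therefore
\begin{equation}\label{vtilde}
\frac{\omega'(k)}i\,\widetilde v=a_0e^{ik(x-1)}+a_-e^{i\nu_-(x-1)}+a_+e^{i\nu_+x}
\end{equation}
for some coefficients $a_0,a_\pm$. By \eqref{traces}, the three boundary conditions for $\widetilde U+\widetilde v$ become
\begin{equation}\label{system}
\begin{aligned}
e^{-ik}a_0+e^{-i\nu_-}a_-+a_+&=-F_0-mF_-,\\
a_0+a_-+e^{i\nu_+}a_+&=-(1+m)F_+,\\
ka_0+\nu_-a_-+\nu_+e^{i\nu_+}a_+&=-\nu_+(1+m)F_+ .
\end{aligned}
\end{equation}

We consider this system in the whole strip $|\im k|\le1$. By \eqref{size}, the factors $e^{-i\nu_-}$ and $e^{i\nu_+}$ have modulus at most $e^{-\mu/2}$. Drop the terms that contain them, and divide the last equation by $\mu$. The remaining matrix has bounded entries, and its determinant has modulus $|k-\nu_-|/\mu\ge\frac14$. Its inverse is thus bounded by an absolute constant. Since $k+m\nu_-=(1+m)\nu_+$, the reduced system has the solution
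\[
a_0=-F_+,\qquad a_-=-mF_+,\qquad a_+=-F_0-mF_-+e^{-ik}F_+ .
\]

We now fix $\Lambda$ so large that the dropped terms are a small perturbation for all $\mu\ge\Lambda^{1/2}$. Then \eqref{system} is uniquely solvable throughout the strip, and its solution is analytic in $k$. It differs from the reduced solution by at most $Ce^{-\mu/2}(|F_0|+|F_-|+|F_+|)$. The kernels in \eqref{F} are bounded, so this proves \eqref{coef} and \eqref{rem}.

\medskip
\noindent{\bf Step 3: Inversion and deformation of the contour.}
Because $u_0\in C_c^\infty(0,1)$, the functions $F_0$ and $F_\pm$ decay faster than any power of $|k|$ in the strip. The same is true of $a_0$ and $a_\pm$. The inversion integral therefore converges absolutely, and
\[
v(x,t)=\frac1{2\pi i}\int_{\re z=1}e^{zt}\,\widetilde v\,dz
=\frac1{2\pi}\int_{\mathcal C}e^{\omega(k)t}\,\frac{\omega'(k)}i\,\widetilde v\,dk .
\]
Between $\mathcal C$ and $\rr+i$ we have $\re\omega\le1$, and the right side of \eqref{vtilde} is analytic and rapidly decreasing. Cauchy's theorem moves the contour to $\rr+i$, which gives \eqref{v}. \hfill$\Box$

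\end{document}
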